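\documentclass[draftcls,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Two-Stage Gaussian Teams with an Informed First Controller: Exact Solution in the Block Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a vector Gaussian channel whose state is known noncausally to the encoder alone. The decoder must recover a message and estimate a linear function of the state, the input and the noise. Without a message, this is the block version of the two-person linear-quadratic-Gaussian team, of which Witsenhausen's counterexample is the best known instance. We determine exactly which rates, input covariances and error covariances are jointly achievable, for all dimensions and channel matrices, provided the noise is nonsingular. The region is described by one linear matrix inequality and one determinant inequality, so the optimal cost of the team is the value of a convex program. The lower bound on the rate splits the codeword into a part that shapes the estimation error and a dirty paper part. The upper bound subtracts from the cut-set term what the output reveals about the state, and it holds at every block length. In the scalar case we obtain an explicit formula. It solves information embedding with estimation of the modified host, previously known to within a factor of 16, and state amplification from noisy observations. It also shows that linear strategies are globally optimal in the original one-dimensional counterexample on an explicit unbounded set of parameters.
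\end{abstract}

\section{Introduction}\label{secI}

We study a channel $Y=GS+HX+Z$ with Gaussian state $S$, input $X$ and Gaussian noise $Z$, all of which may be vectors. The encoder sees the whole state sequence in advance and may also have a message $W$ to send. The decoder recovers $W$ and estimates a linear combination of $S$, $X$ and $Z$. Since the quantity to be estimated may contain $X$, the encoder affects both what the decoder wants to know and how well the decoder can learn it. Our aim is the optimal tradeoff among rate, input cost and estimation error.

\subsection{Background}

Gel'fand and Pinsker found the capacity of a channel with noncausal state information at the encoder \cite{GP}. Costa showed that an additive Gaussian state then costs nothing \cite{Costa}, and his \emph{dirty paper coding} (DPC) extends to vector channels \cite{Yu}. Sutivong, Chiang, Cover and Kim added the requirement that the decoder estimate the state, and solved the scalar Gaussian case \cite{SCCK}.

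Much less is known when the target is anything other than the encoder's own observation. In Witsenhausen's counterexample \cite{Wit} the target is $X+S$. Bansal and Ba\c{s}ar showed that affine strategies are optimal in scalar teams whose cost has no product of the two actions \cite{BB}. The counterexample has such a product, and its optimal strategy is unknown in general; see \cite{WV} for structural results. Grover and Sahai let the controllers act on long blocks and showed that linear control combined with DPC is within a factor of $2$ of optimal \cite{GS}. Choudhuri and Mitra reported that this combination is exactly optimal for that problem, which has scalar parameters and no message \cite{CM}.

Grover, Wagner and Sahai added a message \cite{GWS}. They found the largest rate at which $X+S$ can be recovered perfectly. For imperfect recovery, their bounds on the weighted cost differ by a factor of at most $16$. A version with a rate-limited link between the controllers was solved approximately in \cite{GSlink}. Tian, Bandemer and Shamai considered state estimation when the encoder sees the state through noise, and gave inner and outer bounds that do not meet in general \cite{TBS}. We know of no later work that closes these gaps or treats general matrices and costs. For discrete alphabets the corresponding coordination problem \cite{CZ} is also unsolved in general.

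Our tools come from networks in which only some encoders know the state. There the informed encoder uses a generalized DPC, with an input correlated with the state \cite{KL,SSV}. Zaidi, Kotagiri, Laneman and Vandendorpe treated a relay channel with an informed relay \cite{ZKLV}. Their lower bound splits the relay's codeword into two parts with different tasks, one of which is a DPC. Their upper bound, related to that of \cite{SSV}, charges the rate for the information that the output carries about the state, and evaluates the charge through an estimate of the state.

\subsection{Motivation}

Take any two-person team with Gaussian primitive variables, linear observations and a quadratic cost. Call the first controller's observation $S$ and its action $X$. The second controller sees $HX$ plus a Gaussian vector, and regression on $S$ writes this vector as $GS+Z$ with $Z$ independent of $S$. The model above is therefore the general two-person team. It includes noisy observations at the first controller, side information at the second, and unequal source and channel dimensions. Its block version measures the most that can be gained by signaling through actions, and it gives a lower bound for the one-shot problem.

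\subsection{Main Contributions}

We characterize the achievable region for arbitrary $G$, $H\neq0$ and nonsingular state and noise covariances. The model includes a message and a rate-limited side link.

The upper bound is the penalized cut-set bound of \cite{ZKLV}, with the decoder's true error covariance in place of the error of a linear estimate. We keep the joint error covariance of $(S,X)$ as a matrix and use only one further fact about it: it lies below the error covariance of the linear estimate. The main step is to show that no other constraint exists. Every matrix that passes these two tests is achieved by a split codeword.

It follows that the optimal block cost of the team is the value of a convex program. For scalar channels we reduce the program to a minimization over two real parameters, which solves the problems left open in \cite{GWS,GSlink,TBS}. The scalar case with target $X+S$, no message and no link is that of \cite{CM}, and we claim no novelty for it.

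Finally, since the upper bound holds for $n=1$, it proves that linear strategies are optimal in Witsenhausen's original problem whenever the weight $k$ is at least $2$, and for every $k$ when the state is weak enough. Outside the region given in Corollary~\ref{corWit}, we do not solve the one-shot problem.

\subsection{Outline and Notation}

Section~\ref{secII} defines the model. Section~\ref{secIII} gives the matching bounds for the vector channel, and Section~\ref{secIV} evaluates them for the scalar channel. Section~\ref{secV} concludes. Proofs are in the appendices.

Logarithms are natural. We write $[x]^+=\max\{x,0\}$, and $A\preceq B$ if $B-A$ is positive semidefinite. A sequence $(X_1,\dots,X_n)$ is denoted by $X^n$, and the binary entropy function by $h_b$.

\section{System Model and Definitions}\label{secII}

At time $i$ the channel output is
\begin{equation}
Y_i=GS_i+HX_i+Z_i=F\xi_i+Z_i,\qquad \xi_i=\begin{pmatrix}S_i\\X_i\end{pmatrix},\quad F=\begin{pmatrix}G&H\end{pmatrix},
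\end{equation}
where $H\neq0$. The states $S_i$ are i.i.d.\ $\mathcal N(0,Q)$ and the noises $Z_i$ are i.i.d.\ $\mathcal N(0,N)$, with $Q\succ0$ and $N\succ0$. The message $W$ is uniform on $\{1,\dots,M\}$. The variables $W$, $S^n$ and $Z^n$ are independent.

An $(n,M,M_0)$ code consists of two maps. The encoder maps $(W,S^n)$ to an input $X^n$ with finite second moments and an index $L\in\{1,\dots,M_0\}$, which is sent over the side link. The decoder maps $(Y^n,L)$ to estimates $\hat W$ and $\hat\xi^n$. Taking $M=1$ removes the message, and taking $M_0=1$ removes the link. Let $P_e=\Pr[\hat W\neq W]$ and
\begin{equation}
K_n=\frac1n\sum_{i=1}^n\Ex[\xi_i\xi_i^T],\qquad
E_n=\frac1n\sum_{i=1}^n\Ex\big[(\xi_i-\hat\xi_i)(\xi_i-\hat\xi_i)^T\big].
\end{equation}
We write $E_n^*$ for the value of $E_n$ when $\hat\xi_i=\Ex[\xi_i|Y^n,L]$. Thus $E_n^*\preceq E_n$. Because $Z_i=Y_i-F\xi_i$, estimating $\xi_i$ also covers every target that involves the noise.

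A tuple $(R,R_0,K,E)$ with $R,R_0\ge0$ is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, some code satisfies
\[
M\ge e^{nR},\quad M_0\le e^{nR_0},\quad P_e\le\epsilon,\quad \|K_n-K\|\le\epsilon,\quad E_n\preceq E+\epsilon I.
\]

For a matrix indexed by $\xi$, the subscript $S$ denotes its state block. For $K,E\succeq0$ define
\begin{align}
\Gamma(K)&=K-KF^T(FKF^T+N)^{-1}FK,\label{Gamma}\\
\Psi(K,E)&=\frac12\log\frac{\det(FKF^T+N)}{\det N}-\frac12\log\frac{\det Q}{\det E_S}.\label{Psi}
\end{align}
The matrix $\Gamma(K)$ is the error covariance of the best linear estimate of $\xi$ from $Y$ when $\xi$ has second moment $K$. For real $r$, let
\begin{equation}
\calG(r)=\big\{(K,E):\ K\succeq0,\ \ K_S=Q,\ \ 0\preceq E\preceq\Gamma(K),\ \ \Psi(K,E)\ge r\big\}.
\end{equation}

\section{The Vector Channel with Informed Encoder}\label{secIII}

\subsection{Lower Bound on the Rate}

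\begin{theorem}\label{thmLow}
If $(K,E)\in\calG(R-R_0)$, then $(R,R_0,K,E)$ is achievable.
\end{theorem}

\begin{remark}
The scheme resolves a conflict between two uses of the input. To give the estimation error a prescribed shape, the decoder must learn certain combinations of $S$ and $X$ and not others. An auxiliary variable chosen for this purpose alone generally wastes part of the channel. We therefore split the codeword, in the spirit of \cite{ZKLV}. The first part, $U_1$, produces exactly the error covariance $E$. The second part, $U_2$, is a DPC on the portion of the input that $U_1$ and $S$ leave undetermined. It recovers the wasted rate and tells the decoder nothing more about the state.
\end{remark}

\noindent\textbf{Outline of Proof:} We find $\Sigma$ with $0\preceq\Sigma\preceq K$ and $\Gamma(\Sigma)=E$, and write $\xi=U_1+\xi'$ with independent Gaussian terms and $\Cov(\xi')=\Sigma$. Applying Costa's construction to $\xi'$ gives $U_2$. For $U=(U_1,U_2)$ we then show that
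\[
\Cov(\xi|U,Y)\preceq E,\qquad I(U;Y)-I(U;S)=\Psi(K,E).
\]
The decoder recovers the whole codeword $U^n$ and estimates $\xi_i$ linearly from $(U_i,Y_i)$, as in hybrid coding \cite{MLK}. Matching an error covariance by a Gaussian auxiliary variable is a familiar device in vector source coding; see, e.g., \cite{EU}. The full proof is in Appendix~\ref{appLow}.

\subsection{Upper Bound on the Rate}

\begin{theorem}\label{thmUp}
Every $(n,M,M_0)$ code satisfies $(K_n,E_n^*)\in\calG(r_n)$, where
\begin{equation}
r_n=\frac1n\big[(1-P_e)\log M-h_b(P_e)-\log M_0\big].
\end{equation}
\end{theorem}
The proof is in Appendix~\ref{appUp}.

\begin{remark}
The first term of \eqref{Psi} is the cut-set term, and the second is the penalty for what the decoder learns about the state. The same chain rule appears in \cite{SCCK,SSV,ZKLV,GWS}. The penalty involves only $E_S$, so by itself it says nothing about other targets. The matrix inequality $0\preceq E\preceq\Gamma(K)$ carries it over to them, and Theorem~\ref{thmLow} shows that nothing is lost in this step.
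\end{remark}

\subsection{The Achievable Region and the Optimal Team Cost}

\begin{corollary}\label{corRegion}
The tuple $(R,R_0,K,E)$ is achievable if and only if $(K,E')\in\calG(R-R_0)$ for some $E'\preceq E$.
\end{corollary}
\begin{IEEEproof}
Sufficiency is Theorem~\ref{thmLow}. For necessity, take codes with $n\to\infty$ and $\epsilon\to0$. The matrices $E_n^*\preceq\Gamma(K_n)$ are bounded, so a subsequence converges to some $E'\preceq E$. Also $\liminf r_n\ge R-R_0$. Both $\Gamma$ and $e^{2\Psi}$ are continuous, so Theorem~\ref{thmUp} passes to the limit.
\end{IEEEproof}

Now consider the team, with $M=M_0=1$. The second controller chooses actions $A^n$ as a function of $Y^n$. The cost per letter is a quadratic form in $(\xi,Z,Z',A)$ that is positive definite in $A$. Here $Z'$ is a zero-mean Gaussian vector, independent of $(S^n,Z^n)$, that neither controller observes. Let $J_n$ be the infimum of the expected cost per letter over strategies of block length $n$ with finite second moments.

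Completing the square in $A$ and substituting $Z=Y-F\xi$ puts the cost in the form
\[
(A-T\xi-T_1Y-T_2Z')^T\Lambda\,(A-T\xi-T_1Y-T_2Z')+q(\xi,Z,Z'),
\]
with $\Lambda\succ0$ and $q$ a quadratic form. Set $B=T^T\Lambda T$, and write $q(\xi,0,0)=\xi^TC\xi$ with $C$ symmetric. Let $c_0=\Ex[Z'^TT_2^T\Lambda T_2Z']+\Ex[q(0,Z,Z')]$.

\begin{corollary}\label{corTeam}
For every such team, $J_n\ge J_\infty$ for all $n$ and $J_n\to J_\infty$, where
\begin{equation}
J_\infty=c_0+\inf_{(K,E)\in\calG(0)}\big\{\tr(CK)+\tr(BE)\big\}.\label{program}
\end{equation}
The set $\calG(0)$ is convex.
\end{corollary}
\begin{IEEEproof}
The vectors $\xi_i$, $Z_i$ and $Z_i'$ are independent. For a given first controller, the best action is $A_i=T\,\Ex[\xi_i|Y^n]+T_1Y_i$, with cost $c_0+\tr(CK_n)+\tr(BE_n^*)$. Theorem~\ref{thmUp} with $r_n=0$ gives $J_n\ge J_\infty$. The action $T\hat\xi_i+T_1Y_i$ costs $c_0+\tr(CK_n)+\tr(BE_n)$, and $B\succeq0$. Hence Theorem~\ref{thmLow} gives $\limsup J_n\le J_\infty$. Finally, $\Psi$ is concave, and by Schur complements $E\preceq\Gamma(K)$ is the linear matrix inequality
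\[
\begin{pmatrix}K-E&KF^T\\FK&FKF^T+N\end{pmatrix}\succeq0 .
\]
\end{IEEEproof}

\section{The Scalar Channel with Informed Encoder}\label{secIV}

\subsection{Channel Model}

Let $Y=X+S+Z$ with scalar variables, and let $V=X+S$. The decoder estimates $\mu S+\nu V$ for given reals $\mu$ and $\nu$. Put $r=R-R_0$. We write $D_{\mu,\nu}(P,r)$ for the least mean-square error of this target over achievable tuples with input power at most $P$.

Every $K\succeq0$ with $K_S=Q$ corresponds to a decomposition $V=aS+X'$, where $X'$ is uncorrelated with $S$ and has power $p\ge0$. The input power is then $(a-1)^2Q+p$, and the output power is
\[
\sigma^2=a^2Q+p+N.
\]

\subsection{The Optimal Distortion}

\begin{theorem}\label{thmScalar}
The power $P$ supports the net rate $r$ if and only if $r\le\frac12\log(1+P/N)$. In that case $D_{\mu,\nu}(P,r)=\min d(a,p)$, where
\begin{equation}
d(a,p)=\frac{N}{(p+N)^2}\left(\left[\frac{e^{r}\sqrt Q\,\big|\mu(p+N)+\nu aN\big|}{\sigma}-|\nu|\sqrt{p\,(p+N-Ne^{2r})}\right]^+\right)^2\label{dap}
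\end{equation}
and the minimum is over $a\in\mathbb R$ and $p\ge N[e^{2r}-1]^+$ with $(a-1)^2Q+p\le P$.
\end{theorem}
The proof is in Appendix~\ref{appScalar}. It also shows that, for $p>0$, a single auxiliary variable $U=X'+\alpha S$ attains $d(a,p)$. The optimal scheme is thus a generalized DPC, with a coefficient $\alpha$ that in general differs from Costa's.

\subsection{Analysis of Some Special Cases}

\subsubsection{Information embedding} In \cite{GWS} the decoder recovers a message of rate $R$ and estimates the modified host $X+S$. The optimal distortion is $D_{0,1}(P,R)$. With a side link of rate $R_0$ and no message, as in \cite{GSlink}, it is $D_{0,1}(P,-R_0)$.

\subsubsection{State amplification from noisy observations} In \cite{TBS} the channel is $Y=X+S_0+Z_0$, with $S_0\sim\mathcal N(0,Q_0)$ and $Z_0\sim\mathcal N(0,N_0)$. The encoder sees $S_0$ in independent Gaussian noise of variance $Q_u$, and the decoder estimates $S_0$.

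\begin{corollary}
Let $Q=Q_0^2/(Q_0+Q_u)$, $N=Q_0-Q+N_0$ and $\kappa=(Q_0-Q)/N$. The least distortion at power $P$ and message rate $R$ is $\kappa N_0+D_{1,-\kappa}(P,R)$.
\end{corollary}
\begin{IEEEproof}
Let $S$ be the conditional mean of $S_0$ given the encoder's observation, and let $Z=S_0-S+Z_0$. These are independent, with variances $Q$ and $N$, and $Y=X+S+Z$. Moreover
\[
S_0=S+\kappa Z+Z'=S-\kappa V+\kappa Y+Z',
\]
where $Z'$ is independent of $(S,Z)$ and has variance $\kappa N_0$. The decoder knows $Y$ and has no information about $Z'$.
\end{IEEEproof}

\subsubsection{Witsenhausen's counterexample} Here $N=1$, there is no message or link, and the cost is $k^2X^2+(V-A)^2$ with $k>0$. Linear strategies achieve
\[
J_{\rm lin}=\min_{0\le a\le1}\big\{k^2(1-a)^2Q+u(a)^2\big\},\qquad u(a)=\sqrt{\frac{a^2Q}{1+a^2Q}}.
\]
Let $c(u)=2u+3u^2-u^4$. This function increases from $0$ to $4$ on $[0,1]$.

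\begin{corollary}\label{corWit}
If $k^2\ge c(u(1))$, then $J_n=J_{\rm lin}$ for every $n\ge1$. This holds for all $Q$ when $k\ge2$, and for all small enough $Q$ when $k>0$ is fixed. If instead $k^2<c(u(a^*))$ for some minimizer $a^*$ in $J_{\rm lin}$, then $J_n<J_{\rm lin}$ for all large $n$.
\end{corollary}
The proof is in Appendix~\ref{appWit}.

\medskip
\noindent\textbf{Extreme Cases}
\begin{enumerate}
\item \emph{Estimating the state.} For $(\mu,\nu)=(1,0)$, \eqref{dap} reduces to $QNe^{2r}/\sigma^2$. This recovers the tradeoff of \cite{SCCK}.
\item \emph{Perfect recovery.} For $(\mu,\nu)=(0,1)$ and $p>0$, \eqref{dap} vanishes exactly when
\[
e^{2r}\le\frac{p\,\sigma^2}{N(a^2Q+p)}.
\]
This recovers the perfect-recovery rate of \cite{GWS}.
\item \emph{Strong state.} Let $N=1$ and $Q\to\infty$. Then $\sqrt Q\,|a|/\sigma\to1$ uniformly on the feasible set, and the limit of \eqref{dap} is nonincreasing in $p$. Hence
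\begin{equation}
D_{0,1}(P,r)\to\frac{\Big(\big[e^r-\sqrt{P(P+1-e^{2r})}\,\big]^+\Big)^2}{(P+1)^2}.\label{strong}
\end{equation}
\end{enumerate}

\subsection{Numerical Examples and Discussion}

The lower bounds of \cite{GS,GWS} pass from the error in $S$ to the error in $V$ by the triangle inequality. In the strong-state limit, that argument gives the bound $([e^r-\sqrt P]^+)^2$. The table compares it with the optimum \eqref{strong}. The gap widens as the rate approaches capacity.

\begin{center}
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{$P=0.5$} & \multicolumn{3}{c}{$P=1$}\\
Net rate $r$ (nats) & $0$ & $0.1$ & $0.2$ & $0.1$ & $0.2$ & $0.3$\\ \hline
Triangle inequality & $0.086$ & $0.158$ & $0.265$ & $0.011$ & $0.049$ & $0.122$\\
Optimum & $0.111$ & $0.238$ & $0.595$ & $0.012$ & $0.065$ & $0.215$
\end{tabular}
\end{center}

For the one-dimensional counterexample, Corollary~\ref{corWit} gives optimality of linear strategies for $k\ge0.48$ when $Q=0.01$, and for $k\ge1.64$ when $Q=1$. These thresholds hold for all block lengths at once, and they need not be sharp for $n=1$.

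\section{Conclusion}\label{secV}

We found the exact tradeoff among message rate, link rate, input covariance and estimation error for the vector Gaussian channel with an informed encoder. A cut-set bound with a penalty for learning the state is tight once the decoder's error is treated as a matrix, and a codeword split into an estimation part and a DPC part attains it. In the block limit, this turns every two-person linear-quadratic-Gaussian team with nonsingular noise into a convex program. Teams with three or more controllers, and the one-shot problem outside the range of Corollary~\ref{corWit}, remain open.

\appendices

\section{Proof of Theorem~\ref{thmLow}}\label{appLow}

We first construct the auxiliary variable and then the code.

\begin{lemma}\label{lemAux}
Let $(K,E)\in\calG(r)$ for some real $r$. There is a zero-mean Gaussian vector $(U,\xi)$, independent of $Z$, with $\Cov(\xi)=K$ such that, for $Y=F\xi+Z$,
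\[
\Cov(\xi|U,Y)\preceq E,\qquad I(U;S)<\infty,\qquad I(U;Y)-I(U;S)=\Psi(K,E).
\]
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: the estimation part.} The matrix $\Gamma(K)$ is the least value of $(I-\Theta F)K(I-\Theta F)^T+\Theta N\Theta^T$ over $\Theta$, in the semidefinite order. So $\Gamma$ is monotone and $\Gamma(K)\preceq K$. It is continuous by \eqref{Gamma}, and for $K\succ0$
\begin{equation}
\Gamma(K)^{-1}=K^{-1}+F^TN^{-1}F.\label{woodbury}
\end{equation}
For $0<\epsilon<1$, put $K_\epsilon=K+\epsilon I$ and $E_\epsilon=(1-\epsilon)E+\epsilon\,\Gamma(K_\epsilon)$. Then $0\prec E_\epsilon\preceq\Gamma(K_\epsilon)$, so \eqref{woodbury} gives
\[
E_\epsilon^{-1}-F^TN^{-1}F\succeq K_\epsilon^{-1}\succ0 .
\]
Let $\Sigma_\epsilon$ be the inverse of the left side. Then $0\prec\Sigma_\epsilon\preceq K_\epsilon$ and $\Gamma(\Sigma_\epsilon)=E_\epsilon$. Along a subsequence as $\epsilon\to0$, $\Sigma_\epsilon$ converges to a matrix $\Sigma$ with
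\[
0\preceq\Sigma\preceq K,\qquad\Gamma(\Sigma)=E.
\]
Take $U_1\sim\mathcal N(0,K-\Sigma)$ and $\xi'=(S',X^\circ)\sim\mathcal N(0,\Sigma)$, with $U_1$, $\xi'$ and $Z$ independent. Set $\xi=U_1+\xi'$. Then
\begin{equation}
\Cov(\xi|U_1,Y)=\Gamma(\Sigma)=E.\label{covU1}
\end{equation}

\emph{Step 2: the DPC part.} Write $X^\circ=\Phi S'+X''$ with $X''$ independent of $S'$. Put $G'=G+H\Phi$ and $P''=\Cov(HX'')$. Then
\[
Y-FU_1=G'S'+HX''+Z.
\]
Following \cite{Costa,Yu}, let $\Theta=P''(P''+N)^{-1}$ and
\[
U_2=HX''+\Theta G'S',\qquad U=(U_1,U_2).
\]
We have $U_2=\Theta(Y-FU_1)+e$, where $e=HX''-\Theta(HX''+Z)$. The Gaussian vector $e$ is uncorrelated with $U_1$, $S'$ and $HX''+Z$. These three determine $(U_1,S,Y)$, so $e$ is independent of $(U_1,S,Y)$. With \eqref{covU1}, this gives $\Cov(S|U,Y)=E_S$. Since $\Psi(K,E)>-\infty$, we have $E_S\succ0$, and
\begin{equation}
I(S;U,Y)=\frac12\log\frac{\det Q}{\det E_S}<\infty.\label{leak}
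\end{equation}
The pair $(U,S)$ determines $S'$, then $HX''$, and hence $F\xi$. It is also independent of $Z$. Therefore
\begin{equation}
I(U,S;Y)=\frac12\log\frac{\det(FKF^T+N)}{\det N}.\label{total}
\end{equation}
By the chain rule, $I(U;Y)-I(U;S)=I(U,S;Y)-I(S;U,Y)$, which equals $\Psi(K,E)$ by \eqref{leak} and \eqref{total}. Lastly, $\Cov(\xi|U,Y)\preceq\Cov(\xi|U_1,Y)=E$.
\end{IEEEproof}

For the code we use the conditional Poisson matching lemma of Li and Anantharam \cite{LA}, in the following form.

\begin{lemma}[\cite{LA}]\label{lemPML}
Let $(\mathsf A,\mathsf B,\mathsf C)$ have a given joint law on standard Borel spaces. Let $f(\cdot|\mathsf a)$ be the conditional density of $\mathsf B$ given $\mathsf A=\mathsf a$ with respect to a $\sigma$-finite measure. For each $\mathsf c$, let $g(\cdot|\mathsf c)$ be a probability density with respect to the same measure. There are a random element $\Omega$, independent of $\mathsf A$, and maps $b$ and $\hat b$ with the following property. Set $\mathsf B=b(\mathsf A,\Omega)$, and draw $\mathsf C$ from $P_{\mathsf C|\mathsf A,\mathsf B}$ conditionally independently of $\Omega$. Then $(\mathsf A,\mathsf B,\mathsf C)$ has the given law, and
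\[
\Pr\big[\hat b(\mathsf C,\Omega)\neq\mathsf B\big]\le\Ex\min\Big\{1,\frac{f(\mathsf B|\mathsf A)}{g(\mathsf B|\mathsf C)}\Big\}.
\]
\end{lemma}

\textbf{Choice of distribution:} Put $r=R-R_0$. Let $K^\circ=\mathrm{diag}(Q,P^\circ I)$ and $E^\circ=\Gamma(K^\circ)$. Then
\[
\Psi(K^\circ,E^\circ)=\frac12\log\frac{\det(P^\circ HH^T+N)}{\det N}.
\]
Since $H\ne0$, we may fix $P^\circ$ so that this exceeds $r$. Fix $\delta\in(0,1)$. Let $(U_i,\xi_i,Y_i)$ be independent over $i$. For $i\le(1-\delta)n$ they have the law of Lemma~\ref{lemAux} for $(K,E)$, and for the remaining $i$ the law for $(K^\circ,E^\circ)$. Denote information densities by $\imath$; they exist and are integrable because the mutual informations are finite. By the law of large numbers,
\begin{equation}
\frac1n\big[\imath(U^n;Y^n)-\imath(U^n;S^n)\big]\to(1-\delta)\Psi(K,E)+\delta\,\Psi(K^\circ,E^\circ)>r\label{lln}
\end{equation}
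in probability.

\textbf{Encoding:} Let $M=\lceil e^{nR}\rceil$ and $M_0=\lfloor e^{nR_0}\rfloor$. Let $L$ be uniform on $\{1,\dots,M_0\}$ and independent of the other variables. Apply Lemma~\ref{lemPML} with
\[
\mathsf A=(W,S^n),\qquad\mathsf B=(U^n,W,L),\qquad\mathsf C=(Y^n,L).
\]
The base measure is $P_{U^n}$ times counting measure on the two indices. The density $f$ is that of $P_{U^n|S^n}$ times the point mass at $W$ times the uniform law of $L$. The density $g$ is that of $P_{U^n|Y^n}$ times the uniform law of $W$ times the point mass at $L$. The encoder computes $\mathsf B=b(\mathsf A,\Omega)$. It sends $L$ over the link and draws $X^n$ from $P_{X^n|U^n,S^n}$ using an independent seed $\Omega'$.

\textbf{Decoding:} The decoder computes $(\hat U^n,\hat W,\hat L)=\hat b(\mathsf C,\Omega)$. It forms $\tilde\xi_i$ by applying to $(\hat U_i,Y_i)$ the linear map that gives $\Ex[\xi_i|U_i,Y_i]$. Let $K_\delta=(1-\delta)K+\delta K^\circ$ and $\tau=\tr K_\delta+1$. The decoder outputs $\hat\xi^n=\tilde\xi^n$ if $\frac1n\sum_i|\tilde\xi_i|^2\le\tau$, and $\hat\xi^n=0$ otherwise.

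\textbf{Analysis:} The ratio in Lemma~\ref{lemPML} equals
\[
\frac M{M_0}\exp\big[\imath(U^n;S^n)-\imath(U^n;Y^n)\big],
\]
which tends to zero in probability by \eqref{lln}. Let $\xi_i^*=\Ex[\xi_i|U_i,Y_i]$. Let $\mathcal E$ be the event that $\hat b(\mathsf C,\Omega)\neq\mathsf B$ or $\frac1n\sum_i|\xi_i^*|^2>\tau$. Since $\Ex|\xi_i^*|^2\le\Ex|\xi_i|^2$, the law of large numbers and Lemma~\ref{lemPML} give $\Pr[\mathcal E]\to0$.

Outside $\mathcal E$ we have $\hat W=W$ and $\hat\xi^n=\xi^{*n}$. In all cases
\[
\frac1n\sum_i|\xi_i-\hat\xi_i|^2\le\frac2n\sum_i|\xi_i|^2+2\tau ,
\]
and the right side has a second moment bounded in $n$. It follows that the empirical matrices
\[
\hat K=\frac1n\sum_i\xi_i\xi_i^T,\qquad\hat E=\frac1n\sum_i(\xi_i-\hat\xi_i)(\xi_i-\hat\xi_i)^T
\]
converge in $L^1$ to $K_\delta$ and to a matrix $E_\delta\preceq(1-\delta)E+\delta E^\circ$, respectively. Hence
\[
\Ex\Big[\|\hat K-K_\delta\|+\|\hat E-E_\delta\|+\mathbf 1\{\hat W\neq W\}\Big]\to0 .
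\]
For each $n$, fix a value of $(\Omega,\Omega')$ for which the conditional expectation of this sum is at most its mean. This gives deterministic codes with $K_n\to K_\delta$, $E_n\to E_\delta$ and $P_e\to0$. Since $\delta$ is arbitrary, the theorem follows.

\section{Proof of Theorem~\ref{thmUp}}\label{appUp}

Clearly $K_n\succeq0$, $(K_n)_S=Q$ and $E_n^*\succeq0$. The noise $Z_i$ is independent of $\xi_i$. So the estimate $K_nF^T(FK_nF^T+N)^{-1}Y_i$ has average error matrix $\Gamma(K_n)$. The conditional mean is no worse, which gives $E_n^*\preceq\Gamma(K_n)$.

By Fano's inequality and the chain rule,
\begin{equation}
(1-P_e)\log M-h_b(P_e)\le I(W;Y^n,L)=I(W,S^n;Y^n,L)-I(S^n;Y^n,L|W).\label{fano}
\end{equation}
For the first term on the right,
\begin{align}
I(W,S^n;Y^n,L)&\le H(L)+h(Y^n)-h(Z^n)\nonumber\\
&\overset{(a)}{\le}\log M_0+\frac n2\log\frac{\det(FK_nF^T+N)}{\det N}.\label{first}
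\end{align}
For the penalty term,
\begin{align}
I(S^n;Y^n,L|W)&\overset{(b)}{=}h(S^n)-h(S^n|Y^n,L,W)\nonumber\\
&\overset{(c)}{\ge}h(S^n)-\sum_{i=1}^nh\big(S_i-\Ex[S_i|Y^n,L]\big)\nonumber\\
&\overset{(a)}{\ge}\frac n2\log\frac{\det Q}{\det(E_n^*)_S}.\label{second}
\end{align}
Here $(a)$ uses the maximum-entropy property of the Gaussian law and the concavity of $\log\det$; $(b)$ uses the independence of $W$ and $S^n$; and $(c)$ holds because conditioning reduces entropy. Substituting \eqref{first} and \eqref{second} in \eqref{fano} gives $r_n\le\Psi(K_n,E_n^*)$.

\section{Proof of Theorem~\ref{thmScalar}}\label{appScalar}

By Corollary~\ref{corRegion}, we must minimize the error of the target $\theta=\mu S+\nu V$ over $\calG(r)$ under the power constraint. Fix $(a,p)$ and use the coordinates $(S,V)$. Then $\Gamma=\Gamma(K)$ has
\[
\Gamma_{SS}=\frac{Q(p+N)}{\sigma^2},\quad\Gamma_{SV}=\frac{aQN}{\sigma^2},\quad\Gamma_{VV}=\frac{N(a^2Q+p)}{\sigma^2},\quad\det\Gamma=\frac{QNp}{\sigma^2}.
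\]
For the target, it follows that
\begin{equation}
\Gamma_{S\theta}=\frac{Q\,[\mu(p+N)+\nu aN]}{\sigma^2},\qquad\Gamma_{SS}\Gamma_{\theta\theta}-\Gamma_{S\theta}^2=\frac{\nu^2QNp}{\sigma^2}.\label{entries}
\end{equation}
The condition $\Psi\ge r$ reads $E_S\ge QNe^{2r}/\sigma^2$. Together with $E_S\le\Gamma_{SS}$, it can be met if and only if $p+N\ge Ne^{2r}$. This proves the claim about feasible rates. For such $p$, define $\omega\in[0,\pi/2)$ by
\[
\cos^2\omega=\frac{Ne^{2r}}{p+N}.
\]
The condition becomes $E_S\ge\Gamma_{SS}\cos^2\omega$.

If $\Gamma_{\theta\theta}=0$, then the error of $\theta$ and $d(a,p)$ both vanish. Assume $\Gamma_{\theta\theta}>0$. The matrices with $0\preceq E\preceq\Gamma$ are those of the form $E=\Gamma^{1/2}\Pi\,\Gamma^{1/2}$ with $0\preceq\Pi\preceq I$. Let $s$ and $t$ be the unit vectors along $\Gamma^{1/2}(1,0)^T$ and $\pm\Gamma^{1/2}(\mu,\nu)^T$. Choose the sign so that the angle $\varphi$ between them lies in $[0,\pi/2]$. Write
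\[
s^T\Pi s=\cos^2\omega',\qquad t^T\Pi t=\cos^2\beta,\qquad\omega',\beta\in[0,\pi/2].
\]
The rate condition is $\omega'\le\omega$, and the error of $\theta$ is $\Gamma_{\theta\theta}\cos^2\beta$. The Cauchy--Schwarz inequality, applied to $\Pi$ and to $I-\Pi$, gives
\[
\cos\varphi=s^T\Pi t+s^T(I-\Pi)t\le\cos\omega'\cos\beta+\sin\omega'\sin\beta=\cos(\beta-\omega').
\]
Hence $\beta\le\min\{\omega+\varphi,\pi/2\}$. Equality holds for $\Pi=mm^T$, where $m$ is the unit vector at angle $\min\{\omega,\pi/2-\varphi\}$ from $s$, on the side opposite to $t$. The least error is therefore
\[
\Gamma_{\theta\theta}\big([\cos(\omega+\varphi)]^+\big)^2=\frac1{\Gamma_{SS}}\Big(\Big[|\Gamma_{S\theta}|\cos\omega-\sqrt{\Gamma_{SS}\Gamma_{\theta\theta}-\Gamma_{S\theta}^2}\,\sin\omega\Big]^+\Big)^2 .
\]
By \eqref{entries} this equals \eqref{dap}. The feasible set of $(a,p)$ is compact and $d$ is continuous, so the minimum is attained.

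It remains to identify the auxiliary variable when $p>0$. In that case $\Gamma\succ0$. Choose $v\neq0$ with $\Gamma^{1/2}v$ orthogonal to $m$, and let $U=v^T(S,V)^T$. Then $\Cov\big((S,V)|U,Y\big)=\Gamma^{1/2}mm^T\Gamma^{1/2}$ is the optimal $E$. Since $E_S>0$, $U$ is not a multiple of $S$, so up to scale $U=X'+\alpha S$. The pair $(U,S)$ determines $V$. Thus \eqref{leak} and \eqref{total} hold, and $I(U;Y)-I(U;S)=\Psi(K,E)$.

\section{Proof of Corollary~\ref{corWit}}\label{appWit}

Apply Corollary~\ref{corTeam} and Appendix~\ref{appScalar} with $N=1$, $r=0$ and $(\mu,\nu)=(0,1)$. We obtain
\[
J_\infty=\inf_{a\in\mathbb R,\ p\ge0}\Big\{k^2\big[(a-1)^2Q+p\big]+d(a,p)\Big\},
\]
where
\[
d(a,p)=\frac{([g-p]^+)^2}{(1+p)^2},\qquad g=\sqrt{\frac{a^2Q}{a^2Q+p+1}}.
\]
The function $d$ is nondecreasing in $|a|$. Replacing $a$ by $\min\{|a|,1\}$ therefore does not raise the objective, and we may take $0\le a\le1$.

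Write $u=u(a)$. Then $g^2=u^2/(1+(1-u^2)p)$, so $g\le u$ and $([g-p]^+)^2\ge g^2-2up$. Hence
\begin{align}
d(a,p)&\ge\frac{u^2}{(1+(1-u^2)p)(1+p)^2}-2up\nonumber\\
&\ge u^2\big(1-(3-u^2)p\big)-2up\ =\ u^2-c(u)\,p.\label{tangent}
\end{align}
The second inequality holds because the fraction is convex in $p$ and so lies above its tangent at $p=0$.

Suppose that $k^2\ge c(u(1))$. Then $k^2\ge c(u(a))$ for all $a\in[0,1]$. By \eqref{tangent}, the objective is at least $k^2(1-a)^2Q+u(a)^2\ge J_{\rm lin}$. Thus $J_{\rm lin}\le J_\infty\le J_n\le J_{\rm lin}$ for all $n$. The two stated cases follow from $c\le4$ and from $c(u(1))\to0$ as $Q\to0$.

Suppose instead that $k^2<c(u(a^*))$. Then $u(a^*)>0$, and direct differentiation shows that $\partial d/\partial p=-c(u(a^*))$ at $(a^*,0)$. The objective equals $J_{\rm lin}$ at this point and decreases strictly for small $p>0$. So $J_\infty<J_{\rm lin}$, and $J_n\to J_\infty$ completes the proof.

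\end{document}
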